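\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amssymb,mathtools}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\De}{\mathrm{d}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\frm}{\mathfrak m}
\newcommand{\frp}{\mathfrak p}
\newcommand{\sfd}{\mathsf d}
\newcommand{\hp}{\mathsf p}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
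\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Convergence of the Schr\"odinger map]{Convergence of the Schr\"odinger map to the Brenier map:\\ general marginals and rates for arbitrary targets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger potentials, entropic optimal transport, Brenier map, log-concave measures, Brascamp--Lieb inequality}

\begin{document}

\begin{abstract}
On a weighted manifold satisfying a curvature-dimension condition, we prove that the Schr\"odinger map converges in $L^2$ to the Brenier map as soon as the marginals have finite entropy and second moment. We then quantify this convergence in $\R^d$, for a log-concave source and an arbitrary target. The potentials converge in $L^p$ at the optimal rate $Cp\sqrt d\,\eps$, where $\eps$ is the regularization parameter and $C$ is universal. For bounded targets, the squared $L^2$ error of the maps is $O(\eps\log(1/\eps))$, with no regularity assumed on the Brenier map. A uniform bound $O(\eps)$ is false: for the uniform source on a rectangle, the squared error can be as large as $c\,\eps\sqrt{\log(1/\eps)}$.
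\end{abstract}

\maketitle

\section{Introduction}

The Schr\"odinger problem (SP) asks for the coupling of two probability measures $\mu,\nu$ that is closest, in relative entropy, to the joint law of a diffusion at times $0$ and $T$. As $T\downarrow0$ it turns into quadratic optimal transport. In $\R^d$ it is equivalent to entropic optimal transport (EOT) with parameter $\eps=2T$, and the map built from its potentials is a standard computable substitute for the Brenier map.

Chiarini, Conforti, Greco and Tamanini \cite[Theorem 1.1]{CCGT} proved that this map converges in $L^2(\mu)$ to the Brenier map. Besides finite entropies and second moments, they assume that $\mu$ has finite Fisher information, that its density is locally bounded below in the interior of its support, and that it does not charge the boundary of its support. Their proof gives no rate. This article removes these three assumptions and, for log-concave sources, supplies a rate. Its contributions are:
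\begin{itemize}
\item Theorem \ref{thm:conv}, which gives the convergence under finite entropies and second moments alone.
\item Theorem \ref{thm:pot}, which gives the optimal rate for the potentials when $\mu$ is log-concave on $\R^d$ and $\nu$ is arbitrary.
\item Theorems \ref{thm:map} and \ref{thm:lower}, which show that the worst-case error of the maps over bounded targets is of order $\eps^{1/2}$ up to a logarithmic factor, and that such a factor is unavoidable.
\end{itemize}

\subsection*{Outline} The rest of the introduction fixes the setting and states the results. Section \ref{sec:prel} contains a pointwise corrector estimate and a compactness lemma. Theorem \ref{thm:conv} is proved in Section \ref{sec:conv}, and the quantitative results in Section \ref{sec:rates}. Appendix \ref{app} proves the form of the Brascamp--Lieb inequality on which the rates rest.

\subsection*{Setting and notation}
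Let $(M,\sfd)$ be a smooth, connected, complete Riemannian manifold without boundary, and let $\frm=e^{-U}\mathrm{vol}$ with $U\in C^2$. Let $P_t$ be the semigroup generated by $\Delta-\nabla U\cdot\nabla$ and $\hp_t$ its kernel with respect to $\frm$. As in \cite{CCGT}, we assume that for some $\kappa\in\R$
\begin{equation}\label{CD}\tag{CD}
\mathsf{CD}(\kappa,N)\text{ holds with }N<\infty,\quad\text{or}\quad\mathsf{CD}(\kappa,\infty)\text{ holds and }\frm(M)=1.
\end{equation}
We set $E_{2\kappa}(T)=\int_0^Te^{2\kappa s}\De s$ and write $\cH$ for the relative entropy. The marginals satisfy
\begin{equation}\label{H1}\tag{H1}
\mu,\nu\in\cP_2(M),\qquad\cH(\mu|\frm),\ \cH(\nu|\frm)<\infty .
\end{equation}
The Schr\"odinger cost $\cC_T(\mu,\nu)$ is the minimum of $\cH(\pi|\hp_T\,\frm\otimes\frm)$ over the couplings $\pi$ of $\mu$ and $\nu$. The minimizer is $f(x)g(y)\hp_T(x,y)\,\frm\otimes\frm$ for some $f,g\ge0$, and $\rho:=\De\mu/\De\frm=fP_Tg$ \cite[Proposition 2.2]{CCGT}. The Schr\"odinger potential is $\varphi^T=\log f$ and the entropic potential is $\Phi_T=-T\log P_Tg$, so that
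\begin{equation}\label{eq:rel}
T\varphi^T=\Phi_T+T\log\rho\qquad\mu\text{-a.e.}
\end{equation}

Since $\{\rho>0\}$ may have empty interior, gradients are approximate gradients. A function is approximately differentiable $\mu$-a.e.\ if $\mu$-almost all of $M$ is covered by countably many measurable sets, on each of which it agrees with a Lipschitz function. Its gradient on such a set is that of the Lipschitz function. For Sobolev functions this is the weak gradient. The Fisher information is $\cI(\mu)=\int|\nabla\log\rho|^2\De\mu$, or $+\infty$ if this gradient does not exist.

Let $\varphi^0$ be a Kantorovich potential for the cost $\sfd^2/4$. By \cite{Fig,FG}, $\nabla\varphi^0$ exists $\mu$-a.e.\ and does not depend on the choice of $\varphi^0$, the Brenier map is $\tau(x)=\exp_x(-2\nabla\varphi^0(x))$, and $\|\nabla\varphi^0\|_{L^2(\mu)}=\cW_2(\mu,\nu)/2$. We call $\tau^T(x)=\exp_x(-2\nabla\Phi_T(x))$ the Schr\"odinger map. In \cite{CCGT} the name refers to the version with $T\varphi^T$ in place of $\Phi_T$; we treat both gradients.

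\subsection{Convergence of the gradients for general marginals}

\begin{theorem}\label{thm:conv}
Assume \eqref{CD} and \eqref{H1}. Then $\Phi_T$ is approximately differentiable $\mu$-a.e.\ and, as $T\downarrow0$,
\[
\nabla\Phi_T\to\nabla\varphi^0\ \text{ strongly in }L^2(\mu),\qquad\int\sfd^2(\tau^T,\tau)\,\De\mu\to0 .
\]
Moreover, $T\nabla\varphi^T\to\nabla\varphi^0$ in $L^2(\mu)$ if and only if $\cI(\mu)<\infty$.
\end{theorem}

\subsubsection*{Literature review} In $\R^d$ the Schr\"odinger map is the barycentric projection of the optimal plan, so its convergence can be read off the plans; see also \cite{PNW}. This is not available on a manifold. There, \cite{CCGT} identifies the limit by an integration by parts, which uses the three assumptions above even for $\Phi_T$. We replace it by a pointwise version of their corrector estimate and a Lipschitz truncation in the spirit of \cite{AF}.

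\subsection{Rates for log-concave sources}

Now let $M=\R^d$, $U=0$ and $\eps=2T$. For any $\mu,\nu\in\cP_2(\R^d)$, the minimizer of $\int\frac12|x-y|^2\De\pi+\eps\cH(\pi|\mu\otimes\nu)$ among couplings is
\[
\pi_\eps=e^{(x\cdot y-u_\eps(x)-v_\eps(y))/\eps}\,\mu\otimes\nu,\qquad u_\eps(x)=\eps\log\int e^{(x\cdot y-v_\eps(y))/\eps}\De\nu(y).
\]
Suppose that $\mu$ has a log-concave density $\rho$, and let $\Omega$ be the interior of its support. Then $u_\eps$ is smooth and convex on $\Omega$ and, for $(X,Y)\sim\pi_\eps$,
\begin{equation}\label{eq:cov}
\tau_\eps(x):=\nabla u_\eps(x)=\E[Y|X=x],\qquad\eps\nabla^2u_\eps(x)=\Cov(Y|X=x).
\end{equation}
Let $\tau_0=\nabla u_0$, with $u_0$ convex, be the Brenier map. We normalize $\int u_\eps\,\De\mu=0$ for all $\eps\ge0$. Under \eqref{H1} we have $\Phi_T=|x|^2/4-u_\eps/2$ up to a constant, so $\tau_\eps=\tau^T$.

\begin{theorem}\label{thm:pot}
There is a universal constant $C$ such that, for every log-concave probability density $\mu$ on $\R^d$ and every $\nu\in\cP_2(\R^d)$,
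\begin{equation}\label{eq:Lp}
\|u_\eps-u_{\eps'}\|_{L^p(\mu)}\le C\,p\,\sqrt d\;|\eps-\eps'|\qquad\text{for all }\eps,\eps'\ge0,\ 1\le p<\infty .
\end{equation}
Consequently, with a larger universal constant,
\begin{equation}\label{eq:exp}
\int\exp\Big(\frac{|u_\eps-u_0|}{C\sqrt d\,\eps}\Big)\De\mu\le2 .
\end{equation}
If $\mu$ is uniform on a convex body and $\nu$ is supported in the ball $B_R$, then
\begin{equation}\label{eq:sup}
\sup_\Omega|u_\eps-u_0|\le C_{\mu,R}\,\eps\log(1/\eps)\qquad\text{for }0<\eps\le1/2 .
\end{equation}
\end{theorem}

For the maps we use the total variation of the density,
\[
\mathsf V=\sum_{i=1}^d|\partial_i\rho|(\R^d)=2\sum_{i=1}^d\int_{\R^{d-1}}\sup_{x_i}\rho .
\]
It is finite because log-concave densities decay exponentially.

\begin{theorem}\label{thm:map}
Under the same assumptions, for all $\eps,R>0$ and with $C$ universal,
\begin{equation}\label{eq:map}
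\|\tau_\eps-\tau_0\|_{L^2(\mu)}^2\le C\sqrt d\,\mathsf VR\,\eps\log\Big(e+\frac{dR}{\mathsf V\eps}\Big)+C\int(|y|-R)_+^2\,\De\nu .
\end{equation}
If $\nu$ is supported in $B_R$, then also $\|\tau_\eps-\tau_0\|_{L^p(\mu)}\le C_{\mu,R,p}\sqrt\eps$ for $1\le p<2$, and
\begin{equation}\label{eq:plan}
\int|y-\tau_0(x)|^2\De\pi_\eps\le\|\tau_\eps-\tau_0\|^2_{L^2(\mu)}+\mathsf VR\,\eps .
\end{equation}
\end{theorem}

One might expect the squared $L^2$ error to be $O(\eps)$ uniformly over bounded targets. It is not.

\begin{theorem}\label{thm:lower}
Let $\mu$ be uniform on $[0,1]\times[-1,1]$. There is $c>0$ such that, for every small enough $\eps$, some $\nu$ with bounded density and support in $B_4$ satisfies
\[
\|\tau_\eps-\tau_0\|_{L^2(\mu)}^2\ge c\,\eps\sqrt{\log(1/\eps)} .
\]
\end{theorem}

\subsubsection*{Literature review}
When the Brenier map is Lipschitz, the squared error is $O(\eps\log(1/\eps))$ by \cite{CPT} and $O(\eps)$ by \cite{MS}; see also \cite{KW}. Faster rates need more smoothness \cite{PNW}, and \cite{MP} identifies the first-order term for smooth, strongly log-concave marginals. For the potentials, \cite{LR} gives locally uniform rates under convexity assumptions on both marginals. The rate $\eps\log(1/\eps)$ in $L^1$ is obtained in \cite{GMS} for the sum of the two potential errors; this sum contains an additive constant that our normalization removes. For finitely supported targets there are sharp results \cite{ANS,Del,PDN}, with constants depending on the atoms.

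For arbitrary bounded targets, the best bound we know of comes from the coercivity estimates of \cite{Mer,Ford}. They apply to any bounded, compactly supported source density, and give $\eps^{1/4}$ up to logarithms for the $L^2$ error. For log-concave sources, Theorem \ref{thm:map} doubles this exponent. Sharp stability of $u_0$ with respect to $\nu$, for such sources, is the subject of \cite{LM,Ruan}.

The proof of Theorem \ref{thm:pot} borrows three ideas. Differentiating the Schr\"odinger system in $\eps$ and exploiting log-concavity is the strategy of Delalande \cite{Del}. Applying covariance inequalities to the conditional laws of $\pi_\eps$ is due to Chewi and Pooladian \cite{CP}. Proving a weak type $(1,1)$ bound through an obstacle problem is the method of Ouyang, Spector and Stockdale \cite{OSS}; see \cite{CJLL} for a version for sub-Markovian semigroups. The main new observation is that the Brascamp--Lieb deficits of the conditional laws add up to a quantity controlled independently of $\eps$ and $\nu$, see \eqref{eq:def}.

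\begin{remark}[Sharpness]
If $\mu=\nu$ is the standard Gaussian, then $u_\eps=a_\eps(|x|^2-d)/2$ with $a_\eps^2+\eps a_\eps=1$, so $(u_\eps-u_0)/\eps\to-(|x|^2-d)/4$. Hence \eqref{eq:Lp} has the optimal order in $\eps$, in $d$ for fixed $p$, and in $p$ for fixed $d$. If $\mu$ is uniform on $[-1,1]$ and $\nu=(\delta_{-1}+\delta_1)/2$, then $\tau_\eps(x)=\tanh(x/\eps)$ and the squared error is of order $\eps$. So the power of $\eps$ in \eqref{eq:map} is optimal even for a fixed target.
\end{remark}

\begin{remark}[What is left open]
Theorems \ref{thm:map} and \ref{thm:lower} place the worst-case squared error between $\eps\sqrt{\log(1/\eps)}$ and $\eps\log(1/\eps)$. We do not determine the exact power of the logarithm. We also prove no rate in the generality of Theorem \ref{thm:conv}.
\end{remark}

\section{Preliminaries}\label{sec:prel}

\subsection{A pointwise corrector estimate}
Under \eqref{CD}, Wang's Harnack inequality \cite{Wang}, \cite[Theorem 5.6.1]{BGL} states that for measurable $F\ge0$, $\alpha>1$ and $x,x'\in M$,
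\begin{equation}\label{eq:wang}
(P_TF(x))^\alpha\le P_T(F^\alpha)(x')\,\exp\Big(\frac{\alpha\,\sfd^2(x,x')}{4(\alpha-1)E_{2\kappa}(T)}\Big).
\end{equation}

\begin{lemma}\label{lem:corr}
Assume \eqref{CD} and \eqref{H1}. There is $G_T\ge0$ with
\begin{equation}\label{eq:G}
\int G_T^2\,\De\mu=\frac{T^2}{E_{2\kappa}(T)}\big[\cC_T(\mu,\nu)-\cH(\mu|\frm)\big]
\end{equation}
such that, for $\mu$-a.e.\ $x$ and all $x'$,
\begin{equation}\label{eq:point}
\Phi_T(x')-\Phi_T(x)\le G_T(x)\,\sfd(x,x')+\frac{T}{4E_{2\kappa}(T)}\,\sfd^2(x,x').
\end{equation}
In particular, $\Phi_T$ is approximately differentiable and $|\nabla\Phi_T|\le G_T$, $\mu$-a.e.
\end{lemma}

\begin{proof}
For $\mu$-a.e.\ $x$ we have $0<P_Tg(x)<\infty$, and the conditional law of the optimal plan given $x$ is $\pi_x=g\,\hp_T(x,\cdot)\frm/P_Tg(x)$. Put
\[
H(x)=\cH(\pi_x|\hp_T(x,\cdot)\frm)=\int\log g\,\De\pi_x-\log P_Tg(x)\ge0 .
\]
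The chain rule for the entropy gives $\int H\De\mu=\cC_T(\mu,\nu)-\cH(\mu|\frm)$. By Jensen's inequality,
\[
\alpha\log P_T(g^{1/\alpha})(x)=\alpha\log P_Tg(x)+\alpha\log\int g^{1/\alpha-1}\De\pi_x\ge\log P_Tg(x)-(\alpha-1)H(x).
\]
Thus \eqref{eq:wang} with $F=g^{1/\alpha}$ gives
\[
\log P_Tg(x)-\log P_Tg(x')\le(\alpha-1)H(x)+\Big(1+\frac1{\alpha-1}\Big)\frac{\sfd^2(x,x')}{4E_{2\kappa}(T)} .
\]
Optimizing in $\alpha$ yields \eqref{eq:point} with $G_T=T\sqrt{H/E_{2\kappa}(T)}$. Set $G_T=+\infty$ on the exceptional null set. Then $\Phi_T$ is Lipschitz on bounded subsets of $\{G_T\le L\}$, for every $L$. At a density point of such a set where a Lipschitz extension is differentiable, \eqref{eq:point} bounds its gradient by $G_T$.
\end{proof}

\subsection{Two facts on log-concave measures}
By \cite[Theorem 1.1]{BM}, there is a universal $C_0\ge1$ such that, with $\sigma:=C_0\sqrt d$, every log-concave probability $\frp=e^{-W}\De x$ on $\R^d$ satisfies
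\begin{equation}\label{eq:BM}
\frp\Big(\Big|W-\int W\De\frp\Big|\ge t\sigma\Big)\le2^{1-t}\qquad\text{for all }t\ge0 .
\end{equation}
In particular $\|W-\int W\De\frp\|_{L^p(\frp)}\le Cp\sigma$.

\begin{lemma}\label{lem:comp}
Let $\mu$ be log-concave. Let $\pi_n\rightharpoonup\pi$ be probabilities on $\R^{2d}$ with $\sup_n\int|y|^2\De\pi_n<\infty$, whose first marginals $\mu_n$ have densities converging to $\rho$ locally uniformly in $\Omega$. Let $u_n,u$ be convex on $\Omega$, with $\nabla u_n=\E_{\pi_n}[Y|X]$ and $\nabla u=\E_\pi[Y|X]$. Then, after adding constants, $u_n\to u$ locally uniformly and $\nabla u_n\to\nabla u$ a.e.\ in $\Omega$.
\end{lemma}

\begin{proof}
The gradients $\nabla u_n$ are bounded in $L^2_{loc}(\Omega)$, so by convexity the $u_n$ are locally equi-Lipschitz. Normalize them at one point. Passing to the limit in $\int Z\cdot\nabla u_n\,\De\mu_n=\int Z(x)\cdot y\,\De\pi_n$, for $Z\in C_c(\Omega;\R^d)$, shows that every limit point has gradient $\nabla u$. Locally uniform convergence of convex functions implies a.e.\ convergence of their gradients.
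\end{proof}

We apply this lemma through three known facts about marginals in $\cP_2(\R^d)$. For fixed $\eps>0$, the plan $\pi_\eps$ is weakly continuous under $\cW_2$-convergence of the marginals \cite{GNB}. For absolutely continuous $\mu$, the same is classical for the Brenier plan $\pi_0$, and $\pi_\eps\rightharpoonup\pi_0$ as $\eps\downarrow0$ \cite{BGN}.

\section{Proof of the convergence of the gradients}\label{sec:conv}

We use two results that hold under \eqref{CD} and \eqref{H1} alone \cite[Lemma 3.1 and Remark 3.2]{CCGT}. First, $T\cC_T(\mu,\nu)\to\cW_2^2(\mu,\nu)/4$. Second, with suitable additive constants, every sequence $T_n\downarrow0$ has a subsequence along which $\Phi_{T_n}$ converges in $L^1(\mu)$ to a Kantorovich potential.

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Since $E_{2\kappa}(T)/T\to1$, Lemma \ref{lem:corr} gives
\begin{equation}\label{eq:limsup}
\limsup_{T\downarrow0}\|\nabla\Phi_T\|_{L^2(\mu)}\le\lim_{T\downarrow0}\|G_T\|_{L^2(\mu)}=\|\nabla\varphi^0\|_{L^2(\mu)} .
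\end{equation}

\step{1st step: weak convergence.} Any sequence $T_n\downarrow0$ has a subsequence along which $\Phi_n:=\Phi_{T_n}\to\varphi^0$ in $L^1(\mu)$ and $\mu$-a.e., and $\nabla\Phi_n\rightharpoonup\zeta$ in $L^2(\mu)$. We may assume $T_n\le2E_{2\kappa}(T_n)$. We show that $\zeta=\nabla\varphi^0$.

Fix $o\in M$ and a large $L$, and let $A_n=\{G_{T_n}\le L\}\cap B_L(o)$. By Chebyshev's inequality, $\mu(A_n^c)\le C/L^2$ with $C$ independent of $n$ and $L$. By \eqref{eq:point}, $\Phi_n$ is $2L$-Lipschitz on $A_n$. Let $\Phi_n^L$ be a $2L$-Lipschitz extension to $M$. These extensions are locally bounded uniformly in $n$, because $\mu(A_n)\ge1/2$ and $\Phi_n$ is bounded in $L^1(\mu)$. Along a further subsequence, $\Phi_n^L\to\Phi^L$ locally uniformly, and the gradients converge weakly-$*$ in $L^\infty$.

We have $\Phi^L=\varphi^0$ $\mu$-a.e.\ on $\limsup_nA_n$, whose complement has measure at most $C/L^2$. Approximate gradients agree a.e.\ where the functions agree. By Cauchy--Schwarz and \eqref{eq:limsup},
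\[
\|\nabla\Phi_n-\nabla\Phi_n^L\|_{L^1(\mu)}+\|\nabla\varphi^0-\nabla\Phi^L\|_{L^1(\mu)}\le C/L .
\]
For a bounded vector field $Z$ we have $\int Z\cdot\nabla\Phi^L_n\,\De\mu\to\int Z\cdot\nabla\Phi^L\De\mu$. Hence $|\int Z\cdot(\zeta-\nabla\varphi^0)\De\mu|\le C\|Z\|_\infty/L$, and letting $L\to\infty$ gives $\zeta=\nabla\varphi^0$.

\step{2nd step: conclusion.} As $\nabla\varphi^0$ is unique, the whole family converges weakly, and by \eqref{eq:limsup} it converges strongly. Therefore $\sfd(\tau^T,\tau)\to0$ in $\mu$-measure. Since $\sfd(\tau^T,\tau)\le2|\nabla\Phi_T|+2|\nabla\varphi^0|$, the convergence holds in $L^2(\mu)$. Finally, by \eqref{eq:rel}, $\nabla\varphi^T$ exists in $L^2(\mu)$ if and only if $\cI(\mu)<\infty$. In that case $\|T\nabla\varphi^T-\nabla\Phi_T\|_{L^2(\mu)}=T\sqrt{\cI(\mu)}\to0$.
\end{proof}

\section{Proofs of the quantitative estimates}\label{sec:rates}

\subsection{The potentials}
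Assume first that $\mu=e^{-V}\De x$ with $V$ smooth and uniformly convex, and that $\nu$ has finite support $\cY$. Then $v_\eps$ minimizes the smooth convex function
\[
v\mapsto\int\eps\log\Big(\int e^{(x\cdot y-v(y))/\eps}\De\nu(y)\Big)\De\mu(x)+\int v\,\De\nu .
\]
Its Hessian $\xi\mapsto\eps^{-1}\E\Var(\xi(Y)|X)$ is positive definite modulo constants. By the implicit function theorem, $v_\eps$ and $u_\eps$ are smooth in $\eps>0$. Moreover $\dot u=\partial_\eps u_\eps$ grows at most linearly in $x$, locally uniformly in $\eps$, so we may differentiate under the integrals below.

\begin{prop}\label{prop:der}
In this setting, $\|\dot u\|_{L^p(\mu)}\le Cp\sqrt d$ for all $\eps>0$ and $p\ge1$, with $C$ universal.
\end{prop}

\begin{proof}
Fix $\eps$, drop it from the notation, and let $(X,Y)\sim\pi_\eps$. Given $Y=y$, the law of $X$ is the log-concave measure
\[
\frp_y=e^{-W_y}\De x,\qquad W_y(x)=V(x)+\frac{u(x)+v(y)-x\cdot y}{\eps}.
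\]
Put $\iota(x,y)=W_y(x)-\int W_y\De\frp_y$. For $\xi:\cY\to\R$ let
\[
F_\xi(x)=\E[\xi(Y)|X=x],\qquad K\xi(y)=\int F_\xi\,\De\frp_y .
\]
The operator $K$ is a Markov matrix with positive entries, self-adjoint on $L^2(\nu)$, and $\langle\xi,K\xi\rangle=\|F_\xi\|^2_{L^2(\mu)}$. In particular $I-K$ is positive definite on functions of mean zero. A bar denotes the mean of a function.

\step{1st step: the equation for $\dot u$.} The $\eps$-derivative of $\log(\De\pi_\eps/\De(\mu\otimes\nu))$ is $-\eps^{-1}(V-W_y+\dot u+\dot v)$. Since the marginals do not depend on $\eps$, it has zero conditional expectation given $X$ and given $Y$. Set $w=\dot u+V$ and $z(y)=\int w\,\De\frp_y$. Conditioning on $Y$ gives $V-W_y+\dot u+\dot v=w-z-\iota$. Conditioning on $X$ then gives
\begin{equation}\label{eq:w}
w(X)=\E[z(Y)+\iota(X,Y)\,|\,X].
\end{equation}
We have $\int\dot u\,\De\mu=0$, so $\bar z=\bar w=\bar V$. Hence \eqref{eq:w} and \eqref{eq:BM} yield
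\[
\|\dot u\|_{L^p(\mu)}\le\|V-\bar V\|_{L^p(\mu)}+\|\iota\|_{L^p(\pi_\eps)}+\|z-\bar z\|_{L^p(\nu)}\le Cp\sigma+\|z-\bar z\|_{L^p(\nu)} .
\]
We estimate the last term by duality. Given $\gamma:\cY\to\R$, let $\xi$ solve $(I-K)\xi=\gamma-\bar\gamma$. Multiplying \eqref{eq:w} by $\xi(Y)$ and integrating, we get
\begin{equation}\label{eq:dual}
\int(z-\bar z)\gamma\,\De\nu=\langle(I-K)z,\xi\rangle=\E[\iota(X,Y)F_\xi(X)]=\int\Cov_{\frp_y}(F_\xi,W_y)\,\De\nu(y).
\end{equation}

\step{2nd step: summing the Brascamp--Lieb deficits.} Let
\[
\cD_y(F)=\int\langle(\nabla^2W_y)^{-1}\nabla F,\nabla F\rangle\De\frp_y-\Var_{\frp_y}(F).
\]
The function $F_\xi$ is smooth and bounded, with bounded gradient $\nabla F_\xi=\Cov(\xi(Y),Y/\eps\,|\,X)$. By \eqref{eq:cov}, $\nabla^2W_y\ge\Cov(Y/\eps\,|\,X)$. So for every $a\in\R^d$,
\[
2a\cdot\nabla F_\xi-\langle\nabla^2W_y\,a,a\rangle\le2\Cov(\xi(Y),a\cdot Y/\eps\,|\,X)-\Var(a\cdot Y/\eps\,|\,X)\le\Var(\xi(Y)|X).
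\]
The supremum of the left-hand side over $a$ is $\langle(\nabla^2W_y)^{-1}\nabla F_\xi,\nabla F_\xi\rangle$. Integrating,
\begin{equation}\label{eq:def}
\int\cD_y(F_\xi)\De\nu(y)\le\big(\|\xi\|^2-\|F_\xi\|^2\big)-\big(\|F_\xi\|^2-\|K\xi\|^2\big)=\|(I-K)\xi\|_{L^2(\nu)}^2 .
\end{equation}

\step{3rd step: an auxiliary operator.} Let $s_y(F)\in L^2(\frp_y)$ be given by Lemma \ref{lem:BL} with $W=W_y$. For $k=0,1,\dots$ put $q_k=2^{1-k}$ and
\[
A_{y,k}=\{x:\ k\sigma\le|\iota(x,y)|<(k+1)\sigma\}.
\]
Then $\frp_y(A_{y,k})\le q_k$ by \eqref{eq:BM}. We view $q$ as a measure of total mass $4$ on the nonnegative integers. With $\gamma$ and $\xi$ as above, define
\[
\cS\gamma(y,k)=\frac1{q_k}\int_{A_{y,k}}s_y(F_\xi)\,\De\frp_y .
\]
This is well defined and linear in $\gamma$, since $s_y$ is linear and vanishes on constants. It has three properties.

First, \eqref{eq:BL2} with $G(t)=t$ and \eqref{eq:dual} give
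\begin{equation}\label{eq:S1}
\int(z-\bar z)\gamma\,\De\nu=\int\cS\gamma\,\De(\nu\otimes q).
\end{equation}
Second, Cauchy--Schwarz, \eqref{eq:BL1} and \eqref{eq:def} give
\begin{equation}\label{eq:S2}
\|\cS\gamma\|^2_{L^2(\nu\otimes q)}\le\int\|s_y(F_\xi)\|^2_{L^2(\frp_y)}\De\nu(y)\le d\,\|\gamma-\bar\gamma\|^2_{L^2(\nu)}\le\sigma^2\|\gamma\|^2_{L^2(\nu)} .
\end{equation}
Third, take in \eqref{eq:BL2} the function $G$ that vanishes at $\int W_y\De\frp_y$ and has $G'(W_y)=\mathbf 1_{A_{y,k}}$. Then $|G|\le\sigma$ and $|G'|\le1\le\sigma$, so
\begin{equation}\label{eq:S3}
|\cS\gamma(y,k)|\le\frac{4\sigma}{q_k}\int|F_\xi|\De\frp_y=\frac{4\sigma}{q_k}K\xi(y)\qquad\text{if }\xi\ge0 .
\end{equation}

\step{4th step: weak type $(1,1)$.} Let $\gamma\ge0$ and $m=\bar\gamma$. We claim that
\begin{equation}\label{eq:weak}
(\nu\otimes q)(|\cS\gamma|>2\sigma\lambda)\le13\,m/\lambda\qquad\text{for all }\lambda>0 .
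\end{equation}
This is trivial if $\lambda\le m$. If $\lambda>m$, the functional $\frac12\langle\xi,(I-K)\xi\rangle+\langle\lambda-\gamma,\xi\rangle$ is coercive on the cone $\{\xi\ge0\}$. Let $\xi$ be a minimizer, $J=\{\xi>0\}$ and $\tilde\gamma=\gamma-(I-K)\xi$. The optimality conditions say that $\tilde\gamma\le\lambda$, with equality on $J$. Outside $J$ we have $\tilde\gamma=\gamma+K\xi\ge K\xi\ge0$. Since $\tilde\gamma$ has mean $m$,
\[
\nu(J)\le m/\lambda,\qquad\|\tilde\gamma\|^2_{L^2(\nu)}\le\lambda m,\qquad\int_{J^c}K\xi\,\De\nu\le m .
\]
By \eqref{eq:S2}, the set $\{|\cS\tilde\gamma|>\sigma\lambda\}$ has measure at most $m/\lambda$. The set $\{(y,k):y\in J\}$ has measure at most $4m/\lambda$. By \eqref{eq:S3} applied to $\gamma-\tilde\gamma=(I-K)\xi$, the inequality $|\cS(\gamma-\tilde\gamma)|>\sigma\lambda$ forces $q_k<4K\xi(y)/\lambda$. As $\sum_{q_k<t}q_k\le2t$, the pairs with $y\notin J$ for which this happens have measure at most $8m/\lambda$. This proves \eqref{eq:weak}.

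\step{5th step: interpolation.} Splitting $\gamma$ into positive and negative parts, we see that $\cS/\sigma$ is of weak type $(1,1)$ and of strong type $(2,2)$ with universal constants. By the Marcinkiewicz theorem, $\|\cS\gamma\|_{L^r}\le C\sigma(r-1)^{-1}\|\gamma\|_{L^r}$ for $1<r\le3/2$. Then \eqref{eq:S1} and duality give $\|z-\bar z\|_{L^p(\nu)}\le Cp\sigma$ for $p\ge3$, and hence for all $p\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pot}]
Integrating Proposition \ref{prop:der} in $\eps$ gives \eqref{eq:Lp} for $\eps,\eps'>0$ in the regular setting above. In general, take finitely supported $\nu_n\to\nu$ in $\cW_2$. Let $\mu_n$ be proportional to $e^{-|x|^2/2n}$ times the convolution of $\rho$ with the centered Gaussian of variance $1/n$. These measures are smooth and uniformly log-concave. They converge to $\mu$ in $\cW_2$, and their densities converge locally uniformly in $\Omega$. For $h=u_\eps-u_{\eps'}$, Lemma \ref{lem:comp} and Fatou's lemma give
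\[
\iint|h(x)-h(x')|^p\,\De\mu(x)\De\mu(x')\le\big(Cp\sqrt d\,|\eps-\eps'|\big)^p .
\]
The same argument allows us to let $\eps'\downarrow0$. Since $\int h\,\De\mu=0$, Jensen's inequality yields \eqref{eq:Lp}. Expanding the exponential gives \eqref{eq:exp}.

In the setting of \eqref{eq:sup}, $u_\eps-u_0$ is $2R$-Lipschitz, and every ball of radius $\eps$ centered in $\Omega$ has $\mu$-measure at least $c\eps^d$. Restricting the integral in \eqref{eq:exp} to such a ball gives \eqref{eq:sup}.
\end{proof}

\subsection{The maps}

\begin{proof}[Proof of Theorem \ref{thm:map}]
Let $h=u_\eps-u_0$. Let $a$ and $b$ be the projections of $\tau_\eps$ and $\tau_0$ onto the cube $[-R,R]^d$. The squared distance to the cube is convex and at most $(|y|-R)_+^2$. By \eqref{eq:cov} and Jensen's inequality, both $\|\tau_\eps-a\|^2_{L^2(\mu)}$ and $\|\tau_0-b\|^2_{L^2(\mu)}$ are therefore at most $\int(|y|-R)_+^2\De\nu$.

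Let $h_L$ be the truncation of $h$ at the levels $\pm L$. Then $(a_i-b_i)^2\mathbf 1_{\{|h|<L\}}\le(a_i-b_i)\,\partial_ih_L$ a.e. On a line parallel to $e_i$, the functions $a_i,b_i$ are monotone and bounded by $R$. Integrating by parts, the integral of $(a_i-b_i)\partial_ih_L$ over any interval in $\Omega$ is at most $8RL$. On such a line the sets $\{\rho>t\}$ are intervals. Integrating in $t$ and over the lines, and summing over $i$, we find
\begin{equation}\label{eq:trunc}
\int_{\{|h|<L\}}|a-b|^2\De\mu\le4\mathsf VRL .
\end{equation}
On $\{|h|\ge L\}$ we use $|a-b|^2\le4dR^2$ and $\mu(|h|\ge L)\le2e^{-L/(C\sqrt d\eps)}$, which follows from \eqref{eq:exp}. The choice $L=C\sqrt d\,\eps\log(e+dR/(\mathsf V\eps))$ gives \eqref{eq:map}.

Now let $\nu$ be supported in $B_R$, so that $a-b=\nabla h$. Using \eqref{eq:trunc} with $L=C\sqrt d\,\eps\log(e+t^2/\eps)$, we get
\[
\mu(|\nabla h|>t)\le C_{\mu,R}\,\frac\eps{t^2}\log\Big(e+\frac{t^2}\eps\Big).
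\]
Integrating against $pt^{p-1}\De t$ gives the bound for $p<2$. Finally, by \eqref{eq:cov}, the left-hand side of \eqref{eq:plan} equals $\|\nabla h\|^2_{L^2(\mu)}+\eps\int\Delta u_\eps\De\mu$. The integral of $\partial_{ii}u_\eps$ over any interval parallel to $e_i$ is at most $2R$, so $\int\Delta u_\eps\De\mu\le\mathsf VR$.
\end{proof}

\subsection{The logarithm cannot be removed}
We build a Brenier map with a large jump along $\{x_2=0\}$, and test the marginal constraints against a function $\xi$ that is harmonic on each side. The target is continuous in the first variable where $\partial_{11}\xi\ge0$ and atomic elsewhere. The noise then produces a positive term of order $\eps\int|\partial_{11}\xi|$, which only mass crossing the jump can balance.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $Q=[0,1]\times[-1,1]$. All constants are absolute and $\eps$ is small. Put $N=\lfloor\log(1/\eps)/100\rfloor$ and $\Lambda=\eps^{-1/20}$. Let $\eta\asymp\eps^{1/5}$ and $\ell\asymp\eps^{9/20}$ be reciprocals of integers. Subscripts on $\xi$ denote partial derivatives.

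\step{1st step: the test function.} Consider the classical Riesz product
\[
\omega(t)=\operatorname{Im}\prod_{k=1}^N\big(1+iN^{-1/2}\cos(3^k\pi t)\big)=\sum_{1\le n\le3^{N+1}}\omega_n\cos(n\pi t).
\]
It satisfies $|\omega|\le\sqrt e$ and $\omega_{3^k}=N^{-1/2}$ for $1\le k\le N$. For $x_2>0$ let
\[
\xi(x)=\sum_n\omega_n\cos(n\pi x_1)\,\frac{\cosh(n\pi(1-x_2))}{n\pi\sinh(n\pi)},
\]
and extend $\xi$ as an odd function of $x_2$. It is harmonic in each half of $Q$, where its derivatives up to order three are at most $C27^N\le\Lambda$. Its normal derivative vanishes on $\partial Q$, and $\xi_2$ is continuous across $\{x_2=0\}$, where it equals $-\omega$. The maximum principle gives $|\xi_2|\le\sqrt e$, and Parseval's identity gives $|\xi|\le C\sum|\omega_n|/n\le C$.

Testing against $\cos(3^k\pi x_1)$ shows that $\int_0^1|\xi_{11}|\De x_1\ge c\,3^kN^{-1/2}$ for $3^{-k}\le x_2\le3^{1-k}$. Since $\int_0^1\xi_{11}\De x_1=0$, summing over $k$ gives
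\begin{equation}\label{eq:big}
\int(\xi_{11})_+\,\De\mu\ge c\sqrt N .
\end{equation}

\step{2nd step: the target.} Call \emph{rows} the numbers $r\in\eta(\Z+\frac12)\cap[-1,1]$, and let $r(x_2)$ be the row nearest to $x_2$. Define the compact set
\[
\cZ=\{(t,r)\in Q:\ r\text{ is a row, and }t\in\ell\Z\text{ or }\xi_{11}(t,r)\ge0\}.
\]
For $z\in\cZ$ let $\hat z=z+\sgn(z_2)e_2$ and $\mathsf c(x,z)=\frac12|x-z|^2-\sgn(z_2)x_2$. Let $z^0=z^0(x)$ minimize $\mathsf c(x,\cdot)$ on $\cZ$. The function
\[
u_0(x)=\max_{z\in\cZ}\big(x\cdot\hat z-\tfrac12|z|^2\big)=\tfrac12|x|^2-\mathsf c(x,z^0)
\]
is convex, with gradient $\hat z^0$ a.e. Let $\nu=(\nabla u_0)_\#\mu$, so that $\tau_0=\hat z^0$. We write $y=\hat z$ and regard $\pi_\eps$ as a law on pairs $(x,z)$. By \eqref{eq:sup}, after adding a constant, $h=u_\eps-u_0$ satisfies $\|h\|_\infty\le C\eps\log(1/\eps)$.

The gap $E(x,z)=\mathsf c(x,z)-\mathsf c(x,z^0)=u_0(x)+\frac12|z|^2-x\cdot\hat z$ is nonnegative, is $5$-Lipschitz in $x$, and vanishes at $x=z$. Given $z$, the density of $x$ is proportional to $e^{-(E+h)/\eps}$. Hence $\pi_\eps(E>\delta)\le C\eps^{-2}e^{(2\|h\|_\infty-\delta)/\eps}$. We fix $\delta=C\eps\log(1/\eps)\ge\|h\|_\infty$ so that this is at most $\eps^2$. Note that $\delta\ll\ell^2$.

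Call $(x,z)$ \emph{good} if $E(x,z)\le\delta$; the pair $(x,z^0)$ is always good. Let
\[
\cN=\{x\in Q:\ \dist(x_2,\eta\Z)\le\ell^2/\eta\},\qquad\mu(\cN)\le C\ell^2/\eta^2 .
\]
For a good pair, compare $z$ with the nearest point of $\ell\Z$ on the row $z_2$, and then on the row $r(x_2)$. This gives $|z_1-x_1|\le\ell$ and $(x_2-z_2)^2-(x_2-r(x_2))^2<2\ell^2$. It follows that
\begin{equation}\label{eq:rows}
z_2=r(x_2)\ \text{ if }x\notin\cN,\qquad|z_2-x_2|=\eta/2+O(\ell^2/\eta)\ \text{ if }x\in\cN .
\end{equation}
Moreover, for each $x_2$, the convex function $u_\eps(\cdot,x_2)$ is within $O(\ell^2)$ of $x_1^2/2$ plus a constant, and its derivative lies in $[0,1]$. Difference quotients with step $\ell$ give
\begin{equation}\label{eq:slope}
|\partial_1u_\eps-x_1|\le C\ell\quad\text{on }Q .
\end{equation}

\step{3rd step: testing the marginal constraints.} Let $\beta(x)=\big(\xi_1(x_1,r(x_2)),\,\xi_2(x)\big)$. Each $\beta_i$ is Lipschitz in $x_i$, the normal component of $\beta$ vanishes on $\partial Q$, and $|\operatorname{div}\beta|\le\Lambda\eta$. Set
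\[
D(x,z)=\xi(z)-\xi(z^0)-\beta(x)\cdot(\hat z-\hat z^0).
\]
Under $\pi_\eps$, the points $z$ and $z^0$ have the same law. By \eqref{eq:cov},
\begin{equation}\label{eq:zero}
\int D\,\De\pi_\eps=-\int\beta\cdot\nabla h\,\De\mu=\int h\operatorname{div}\beta\,\De\mu=O(\Lambda\delta\eta)=o(\eps).
\end{equation}
We now bound the left-hand side from below. The pairs that are not good contribute $O(\Lambda\eps^2)=o(\eps)$. We split the good pairs into three classes.

\smallskip
\emph{(a) $x\notin\cN$.} Here $z_2=z^0_2=r:=r(x_2)$, so $E=\frac12[(z_1-x_1)^2-(z_1^0-x_1)^2]$. Taylor's formula at $x_1$ gives
\[
D=\xi_{11}(x_1,r)\,E+O(\Lambda\ell^3),\qquad\Lambda\ell^3=o(\eps).
\]
If $-2\Lambda\ell\le\xi_{11}(x_1,r)<0$, the main term is $O(\Lambda\ell\delta)=o(\eps)$.

If $\xi_{11}(x_1,r)<-2\Lambda\ell$, then $\xi_{11}(\cdot,r)<0$ within distance $\ell$ of $x_1$, so $z_1,z_1^0\in\ell\Z$. Then $E\ne0$ forces $\dist(x_1,\frac\ell2\Z)\le\delta/\ell$. Such $x$ have measure $O(\delta/\ell^2)$, so they contribute $O(\Lambda\delta^2/\ell^2)=o(\eps)$.

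If $\xi_{11}(x_1,r)\ge0$, then $z_1^0=x_1$ and $E=\frac12(y_1-x_1)^2$. Let $\chi(x)=\xi_{11}(x_1,r(x_2))_+\mathbf 1_{\cN^c}(x)$. Up to $o(\eps)$, these pairs contribute
\[
\frac12\int\chi(x)(y_1-x_1)^2\De\pi_\eps\ge\frac\eps2\int\chi\,\partial_{11}u_\eps\,\De\mu=\frac\eps2\int\chi\,\De\mu+O(\eps\Lambda\ell).
\]
The inequality follows from \eqref{eq:cov}, and the equality from an integration by parts in $x_1$ and \eqref{eq:slope}. Finally, $\int\chi\De\mu=\int(\xi_{11})_+\De\mu+O(\Lambda\eta+\Lambda\ell^2/\eta^2)$. By \eqref{eq:big}, class (a) contributes at least $c\eps\sqrt N-o(\eps)$.

\smallskip
\emph{(b) $x\in\cN$ and $\sgn z_2=\sgn z_2^0$.} Here $\hat z-\hat z^0=z-z^0$. If $|x_2|>\ell^2/\eta$, then $x,z,z^0$ lie in the same half of $Q$, and we expand $\xi$ at $x$. By \eqref{eq:rows}, the second-order terms for $z$ and for $z^0$ both equal $\xi_{22}(x)\eta^2/8+O(\Lambda\eta\ell)$. Also $(\beta_1-\xi_1)(x)\,(z_1-z_1^0)=O(\Lambda\eta\ell)$. Thus $D=O(\Lambda\eta^3+\Lambda\eta\ell)$, and the contribution is $O(\Lambda\eta\ell^2+\Lambda\ell^3/\eta)=o(\eps)$.

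If $|x_2|\le\ell^2/\eta$, then $z_2=z_2^0$ and $D=O(\Lambda\ell)$. The contribution is $O(\Lambda\ell^3/\eta)=o(\eps)$.

\smallskip
\emph{(c) $\sgn z_2\ne\sgn z_2^0$.} Here $|y-\tau_0(x)|\ge2$, while $|D|\le2\|\xi\|_\infty+3\|\xi_2\|_\infty+2\Lambda\ell\le C$. So the contribution is at least $-C\int|y-\tau_0(x)|^2\De\pi_\eps$.

\step{4th step: conclusion.} Comparing with \eqref{eq:zero}, we get $\int|y-\tau_0(x)|^2\De\pi_\eps\ge c\eps\sqrt N$. By \eqref{eq:plan},
\[
\|\tau_\eps-\tau_0\|^2_{L^2(\mu)}\ge c\eps\sqrt N-C\eps\ge c'\eps\sqrt{\log(1/\eps)} .
\]
To obtain a bounded density, keep $\eps$ fixed and convolve $\nu$ with the uniform measure on a small ball. By Lemma \ref{lem:comp} and dominated convergence, both maps change arbitrarily little in $L^2(\mu)$.
\end{proof}

\appendix
\section{A Brascamp--Lieb inequality with remainder}\label{app}

The following lemma is proved by the classical $L^2$ method. The case $G(t)=t$ is a form of the dimensional Brascamp--Lieb inequality of \cite{BGG}.

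\begin{lemma}\label{lem:BL}
Let $\frp=e^{-W}\De x$ be a probability on $\R^d$ with $W$ smooth and uniformly convex. There is a linear map $s:L^2(\frp)\to L^2(\frp)$, vanishing on constants, with the following properties. If $F$ is smooth and bounded with bounded gradient, then
\begin{equation}\label{eq:BL1}
\frac1d\int s(F)^2\De\frp\le\int\langle(\nabla^2W)^{-1}\nabla F,\nabla F\rangle\De\frp-\Var_\frp(F).
\end{equation}
If $G$ is a primitive of a bounded Borel function $G'$, then
\begin{equation}\label{eq:BL2}
\int G'(W)\,s(F)\,\De\frp=\Cov_\frp\big(F,\,G(W)-G'(W)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal L=\Delta-\nabla W\cdot\nabla$. For $\theta\in C_c^\infty(\R^d)$, Bochner's identity gives
\begin{equation}\label{eq:boch}
\int(\mathcal L\theta)^2\De\frp=\int\big(|\nabla^2\theta|^2+\langle\nabla^2W\,\nabla\theta,\nabla\theta\rangle\big)\De\frp\ge\int\Big(\frac{(\Delta\theta)^2}d+\langle\nabla^2W\,\nabla\theta,\nabla\theta\rangle\Big)\De\frp .
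\end{equation}
The functions $\mathcal L\theta$ are dense among the functions of mean zero in $L^2(\frp)$ \cite[Lemma 3]{CFM}. Choose $\theta_n\in C_c^\infty$ with $F_n:=-\mathcal L\theta_n\to F-\int F\De\frp$. By \eqref{eq:boch}, $\Delta\theta_n$ converges in $L^2(\frp)$ to a limit $s(F)$, which depends only on $F$ and is linear in it.

Integrating by parts and using \eqref{eq:boch},
\begin{align*}
\int(2FF_n-F_n^2)\De\frp+\frac1d\int(\Delta\theta_n)^2\De\frp&\le\int\big(2\nabla F\cdot\nabla\theta_n-\langle\nabla^2W\,\nabla\theta_n,\nabla\theta_n\rangle\big)\De\frp\\
&\le\int\langle(\nabla^2W)^{-1}\nabla F,\nabla F\rangle\De\frp .
\end{align*}
The first integral tends to $\Var_\frp(F)$, which proves \eqref{eq:BL1}. Similarly,
\[
\int F_n\,G(W)\De\frp=\int G'(W)\,\nabla W\cdot\nabla\theta_n\,\De\frp=\int G'(W)(\Delta\theta_n+F_n)\De\frp .
\]
Since $G(W)\in L^2(\frp)$, letting $n\to\infty$ gives \eqref{eq:BL2}.
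\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} E.~Acerbi and N.~Fusco. Semicontinuity problems in the calculus of variations. \emph{Arch. Rational Mech. Anal.} 86, 1984.
\bibitem{ANS} J.~Altschuler, J.~Niles-Weed and A.~Stromme. Asymptotics for semidiscrete entropic optimal transport. \emph{SIAM J. Math. Anal.} 54, 2022.
\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and geometry of Markov diffusion operators}. Springer, 2014.
\bibitem{BGN} E.~Bernton, P.~Ghosal and M.~Nutz. Entropic optimal transport: geometry and large deviations. \emph{Duke Math. J.} 171, 2022.
\bibitem{BM} S.~Bobkov and M.~Madiman. Concentration of the information in data with log-concave distributions. \emph{Ann. Probab.} 39, 2011.
\bibitem{BGG} F.~Bolley, I.~Gentil and A.~Guillin. Dimensional improvements of the logarithmic Sobolev, Talagrand and Brascamp--Lieb inequalities. \emph{Ann. Probab.} 46, 2018.
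\bibitem{CPT} G.~Carlier, P.~Pegon and L.~Tamanini. Convergence rate of general entropic optimal transport costs. \emph{Calc. Var. Partial Differential Equations} 62, 2023.
\bibitem{CJLL} R.~Chen, R.~Jiang, B.~Li and H.-Q.~Li. The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds. arXiv:2609.23503.
\bibitem{CP} S.~Chewi and A.-A.~Pooladian. An entropic generalization of Caffarelli's contraction theorem via covariance inequalities. \emph{C. R. Math.} 361, 2023.
\bibitem{CCGT} A.~Chiarini, G.~Conforti, G.~Greco and L.~Tamanini. Gradient estimates for the Schr\"odinger potentials: convergence to the Brenier map and quantitative stability. \emph{Comm. Partial Differential Equations} 48, 2023. arXiv:2207.14262.
\bibitem{CFM} D.~Cordero-Erausquin, M.~Fradelizi and B.~Maurey. The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. \emph{J. Funct. Anal.} 214, 2004.
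\bibitem{Del} A.~Delalande. Nearly tight convergence bounds for semi-discrete entropic optimal transport. \emph{AISTATS}, 2022.
\bibitem{Fig} A.~Figalli. Existence, uniqueness, and regularity of optimal transport maps. \emph{SIAM J. Math. Anal.} 39, 2007.
\bibitem{FG} A.~Figalli and N.~Gigli. Local semiconvexity of Kantorovich potentials on non-compact manifolds. \emph{ESAIM Control Optim. Calc. Var.} 17, 2011.
\bibitem{Ford} W.~Ford. Quantitative stability, coercivity and uniqueness of optimal transport plans. arXiv:2609.35574.
\bibitem{GNB} P.~Ghosal, M.~Nutz and E.~Bernton. Stability of entropic optimal transport and Schr\"odinger bridges. \emph{J. Funct. Anal.} 283, 2022.
\bibitem{GMS} A.~Gonz\'alez-Sanz, G.~Mordant and S.~Sheng. Empirical optimal transport potentials: fast rates and a functional central limit theorem. arXiv:2608.00649.
\bibitem{KW} K.~Kato and B.~Wang. Stability of entropic maps with statistical applications. arXiv:2612.46993.
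\bibitem{LM} C.~Letrouit and T.~Manole. Sharp stability of Brenier potentials and its link to Poincar\'e inequalities. arXiv:2610.37659.
\bibitem{LR} P.~L\'opez-Rivera. A uniform rate of convergence for the entropic potentials in the quadratic Euclidean setting. \emph{ESAIM Control Optim. Calc. Var.} 32, 2026.
\bibitem{MS} H.~Malamut and M.~Sylvestre. Convergence rates of the regularized optimal transport: disentangling suboptimality and entropy. \emph{SIAM J. Math. Anal.} 57, 2025.
\bibitem{Mer} Q.~M\'erigot. Sharp stability of Brenier maps via quantitative regularity of potentials. Preprint, 2026.
\bibitem{MP} G.~Mulcahy and S.~Pal. Diffusion approximations to Schr\"odinger bridges and the convergence of entropic potentials. arXiv:2609.22595.
\bibitem{OSS} Y.~Ouyang, D.~Spector and C.~B.~Stockdale. A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$. arXiv:2608.18068.
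\bibitem{PDN} A.-A.~Pooladian, V.~Divol and J.~Niles-Weed. Minimax estimation of discontinuous optimal transport maps: the semi-discrete case. arXiv:2301.11302.
\bibitem{PNW} A.-A.~Pooladian and J.~Niles-Weed. Entropic estimation of optimal transport maps. arXiv:2109.12004.
\bibitem{Ruan} Y.~Ruan. Sharp potential and Brenier map $W_2$-stability for log-concave sources. arXiv:2610.39272.
\bibitem{Wang} F.-Y.~Wang. Logarithmic Sobolev inequalities on noncompact Riemannian manifolds. \emph{Probab. Theory Related Fields} 109, 1997.
\end{thebibliography}

\end{document}
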